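\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\Imm}{\mathcal{I}}
\newcommand{\Bend}{\mathcal{B}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Reconstructing isometric embeddings\\ from local distances and truncated spectral triples}
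\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glaser and Stern proposed to recover an isometric embedding of a Riemannian manifold from a spectral truncation by minimizing a locally weighted stress, and left the convergence of this procedure as an open problem.
We solve it for all closed manifolds.
For weights of range $\eps$, the minimal stress in $\R^n$ is $O(\eps^6)$ precisely when the manifold has an isometric immersion into $\R^n$ of class $W^{2,4}$.
The minimizers then converge uniformly, along subsequences, to such immersions.
For fine samples and growing $n$, the limits minimize an explicit bending energy.
Positively curved surfaces in $\R^3$ converge to their Weyl embeddings.
On certain flat tori no limit is injective, but a small penalty term always yields an embedding when one exists.
Finally, we compute distances of the required accuracy from the truncated Dirac operator and finitely many truncated functions, down to the scale $\eps \sim \Lambda^{-1}$ set by the cut-off.
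\end{abstract}

\tableofcontents

\section{Introduction}

A geometry observed at finite resolution reaches us as a finite table of numbers.
In noncommutative geometry the table consists of the matrices obtained by compressing a spectral triple to the low eigenspaces of its Dirac operator~\cite{DLM,CvS}.
In data analysis it consists of the distances between nearby observations.
In both cases one wants to turn the table into a shape, and to know that this shape becomes the right one as the resolution improves.

Glaser and Stern~\cite{GS} proposed to do so in two stages.
They first extract a finite metric space of localized states from a truncated spectral triple.
They then place its points in $\R^n$ by minimizing a \emph{stress}, a least-squares distance error whose weights suppress all but the shortest distances.
Whether the resulting configurations converge to an isometric embedding of the manifold is posed as an open problem in~\cite[Section~6]{GS}.

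Later work has concentrated on the first stage.
The state spaces of the truncations converge for the circle~\cite{vS}, for tori~\cite{LvS} and for noncommutative tori~\cite{BGS}.
On the other hand, F\"urst, Hekkelman and Leimbach~\cite{FHL} show that the truncated Connes distance of $\sqrt{\Delta}$ has infinite diameter for generic metrics.

The second stage is a local form of Kruskal's multidimensional scaling~\cite{Kruskal,ChenBuja}.
The classical guarantees of isometric recovery in that field concern \emph{flat} manifolds~\cite{Isomap,DonohoGrimes,ACP}.
Global scaling methods have continuum limits on curved spaces too~\cite{KST,TrossetPriebe}, but these are in general not isometric.
The closest results known to us impose regularity by hand.
Verma~\cite{Verma} obtains almost isometric embeddings by implementing Nash's spirals, Puchkin, Spokoiny, Stepanov and Trevisan~\cite{PSST} minimize a worst-case distortion under constraints, and Braunsmann, Rajkovi\'c, Rumpf and Wirth~\cite{BRRW} add a bending term to the loss.
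Networks of springs on curved surfaces were studied at leading order by Kupferman and Maor~\cite{KM}.

The obstacle is that isometry is not a closed condition.
In high codimension there are isometric embeddings that crumple the manifold into arbitrarily small balls~\cite{Nash56}, so a small stress does not by itself prevent collapse.
What prevents it is the discrepancy between arcs and chords, which the weights were designed to suppress.
At range $\eps$ this discrepancy contributes $\eps^6$ times a fourth power of curvature to the stress, and it cannot be cancelled by distorting the configuration.
The stress therefore contains a bending energy, much as the elastic energy of a thin plate does~\cite{FJM}.

Our main result is Theorem~\ref{thm:main}.
Whenever the manifold admits an isometric immersion into $\R^n$ of class $W^{2,4}$, the stress minimizers subconverge uniformly to such immersions, and the size of the minimal stress detects whether one exists.
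The theorem needs no regularization and no excess codimension, and it applies to the weights used in~\cite{GS}.
Theorem~\ref{thm:embedding} produces embeddings by adding a penalty, and Proposition~\ref{prop:torus} shows that without it injectivity can fail.

Section~\ref{sec:bending} identifies the immersions that are selected in high codimension: they minimize an explicit bending energy.
Section~\ref{sec:algorithm} returns to spectral triples and gives an algorithm that converges on every closed manifold, using only the truncations of $D$ and of finitely many functions.
Section~\ref{sec:examples} treats spheres and tori.

\section{Truncated geometries and the embedding problem}

Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold of dimension $m \geq 2$, with geodesic distance $d$ and metric balls $B(x,r)$.
Mean values are written $\fint$.
We regard each $\R^n$ as a subspace of $\R^\infty = \ell^2$.

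\subsection{Localized states}
\label{sec:states}

Let $D$ be a self-adjoint Dirac-type operator on a Hermitian bundle over $M$, acting on the space $H$ of square-integrable sections.
Let $P_\Lambda$ be its spectral projection for $[-\Lambda,\Lambda]$, and put $H_\Lambda = P_\Lambda H$ and $D_\Lambda = P_\Lambda D$.
A unit vector $v \in H_\Lambda$ defines the probability measure $\mu_v = |v|^2 \vol$.

As in~\cite{GS}, localization is measured with a smooth embedding $\phi \colon M \to \R^N$, which need not have any relation to the metric.
The \emph{dispersion} of $v$ is the variance of $\phi$ under $\mu_v$.
A \emph{barycenter} of $v$ is a point of $M$ whose image is closest to $\int \phi \, d\mu_v$.
A family of states of small dispersion thus gives a finite subset of $M$, whose distances we can hope to know approximately.

\subsection{Samples and their stress}

The following definition contains all that we need of such data.
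Fix $A \geq 1$.

\begin{definition}
A \emph{sample of $M$ at scale $\eps$} is a set $V \subset M$ of $k \geq 1$ points, with a symmetric function $\delta \colon V \times V \to [0,\infty)$ that vanishes on the diagonal, such that:
\begin{itemize}
\item[(S1)] every ball of radius $A\eps$ contains at least $k\eps^m/A$ points of $V$, and every ball of radius $\eps$ contains at most $Ak\eps^m$;
\item[(S2)] $|\delta - d| \leq A(\eps + d)^3$ and $d \leq A(\eps + \delta)$ on $V \times V$.
\end{itemize}
\end{definition}

If the separation and the covering radius of $V$ are comparable, then (S1) holds for $\eps = k^{-1/m}$ and at all larger small scales.
By the Chernoff bound it also holds for independent uniform points, almost surely for large $k$, when $\eps \geq (\log k / k)^{1/m}$.
Condition (S2) admits the geodesic distance, the chordal distance of any smooth isometric embedding, and the spectral distances of Section~\ref{sec:algorithm}.

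\begin{definition}
The \emph{stress} of a configuration $X \colon V \to \R^n$ is
\[
  \sigma(X) = \frac1Z \sum_{p \neq q} w_{pq} \bigl( |X_p - X_q| - \delta(p,q) \bigr)^2,
\]
where $w_{pq} = e^{-\delta(p,q)/\eps}$ and $Z = \sum_{p \neq q} w_{pq}$.
\end{definition}

For $m = 2$ and $\eps = k^{-1/2}$ this is the functional of~\cite[Section~6.2]{GS}.
It is coercive modulo translations, so minimizers exist.

We always take $\eps$ small.
The letters $C, c$ denote positive constants that may depend on $M$, on $A$ and on other fixed data, but not on $\eps$, $k$ or $n$.
By (S1), a ball of radius $r\eps$ with $r \geq 1$ contains at most $Cr^m k \eps^m$ points of $V$.
By (S2), the quantities $\eps + \delta$ and $\eps + d$ are comparable, $w_{pq} \leq C e^{-d(p,q)/A\eps}$, and $w_{pq} \geq c_L$ when $d(p,q) \leq L\eps$.
Consequently, for $0 \leq l \leq 6$,
\begin{equation} \label{eq:moments}
  c k^2 \eps^m \leq Z \leq C k^2 \eps^m, \qquad
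  \sum_q w_{pq} \bigl(\eps + d(p,q)\bigr)^l \leq C k \eps^{m+l}.
\end{equation}

\begin{definition}
For $n \leq \infty$, the set $\Imm_n$ of \emph{isometric immersions of class $W^{2,4}$} consists of the maps $u \in W^{2,4}(M,\R^n)$ with $du^T du = g$ almost everywhere.
\end{definition}

These maps are $1$-Lipschitz.
For $m \leq 3$ they are of class $C^{1,1-m/4}$, and so are isometric immersions in the classical sense.
By Nash's theorem~\cite{Nash56}, $\Imm_n$ contains a smooth embedding once $n \geq m(3m+11)/2$.

\section{The continuum limit of stress minimizers}
\label{sec:limit}

Consider samples $(V_j,\delta_j)$ at scales $\eps_j \to 0$, with a common constant $A$.
We let the finite target dimensions $n_j$ either be equal to a fixed $n$ or tend to $n = \infty$, and we often suppress the index $j$.

Lemma~\ref{lem:key} will show that the distances between nearby points of a configuration control the second derivatives of its interpolant.
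This leads to compactness at stress $O(\eps^6)$ in Proposition~\ref{prop:compact}.
Proposition~\ref{prop:upper} will show that this level of stress is attained, and Lemma~\ref{lem:uniform} that minimizers have no outliers.

\subsection{Convergence to immersions and to embeddings}

We say that $X_j \to u$ \emph{uniformly} if $\max_{p \in V_j} |X_j(p) - u(p)| \to 0$, and \emph{in mean} if the average of $|X_j(p) - u(p)|^2$ over $V_j$ tends to zero.
Rigid motions may reverse orientation.

\begin{theorem} \label{thm:main}
Let $X_j \colon V_j \to \R^{n_j}$ minimize the stress.
\begin{itemize}
\item If $\Imm_n$ is empty, then $\eps_j^{-6} \sigma(X_j) \to \infty$.
\item If $\Imm_n$ is not empty, then $\sigma(X_j) = O(\eps_j^6)$.
Moreover, after rigid motions, every subsequence of $(X_j)$ has a further subsequence that converges uniformly to an element of $\Imm_n$.
\end{itemize}
\end{theorem}

To obtain embeddings we add a small multiple of the penalty
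\[
  \varpi(X) = \max_{p \neq q} \left( \frac{\bigl| |X_p - X_q|^2 - \delta(p,q)^2 \bigr|}{(\eps + \delta(p,q))^4} + \frac{\delta(p,q)^2}{\eps^2 + |X_p - X_q|^2} \right).
\]
It is close in spirit to the worst-case distortion of~\cite{PSST}, and it involves no information on $M$ beyond the sample.

\begin{theorem} \label{thm:embedding}
Suppose that $M$ has an isometric embedding into $\R^n$ of class $C^{1,1}$, and let $X_j \colon V_j \to \R^{n_j}$ minimize $\sigma + \eps_j^6 \varpi$.
Then, after rigid motions, every subsequence of $(X_j)$ has a further subsequence that converges uniformly to an isometric embedding $M \to \R^n$ of class $C^{1,1}$.
\end{theorem}

The proofs are completed in Section~\ref{sec:proofs}.

\begin{remark}
The order $\eps^6$ is the exact threshold for compactness.
For large $n$ there are smooth isometric embeddings into arbitrarily small balls~\cite{Nash56}, and each of them has stress $O(\eps^6)$ by~\eqref{eq:chord-bound} below.
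Given any $L_j \to \infty$, a diagonal choice yields configurations of stress at most $L_j \eps_j^6$ that collapse to a point.
\end{remark}

\begin{remark} \label{rem:convex}
Both $\sigma$ and $\varpi$ are convex functions of the matrix $(|X_p - X_q|^2)_{p,q}$.
When $n_j \geq |V_j| - 1$ these matrices form a convex cone, so both problems are convex programs; for $\sigma$ this is de Leeuw's observation~\cite{deLeeuw}.
In this case $n = \infty$, and both theorems give convergence on every $M$.
\end{remark}

\subsection{Interpolation: second derivatives from distances}

We extend configurations to $M$ by moving least squares~\cite{LS}.

\begin{lemma} \label{lem:weights}
There are smooth functions $c_p$ and one-forms $b_p$, for $p \in V$, supported in $B(p,8A\eps)$, such that for all $x \in M$ and $\xi \in T_xM$,
\begin{align*}
  \sum_p c_p(x) &= 1, & \sum_p c_p(x) \exp_x^{-1} p &= 0, \\
  \sum_p b_p(\xi) &= 0, & \sum_p b_p(\xi) \exp_x^{-1} p &= \xi,
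\end{align*}
and $|c_p| + \eps |dc_p| + \eps^2 |\nabla^2 c_p| + \eps |b_p| \leq C / (k\eps^m)$.
\end{lemma}

\begin{proof}
Let $\chi \geq 0$ be smooth, equal to $1$ on $[0,6A]$ and supported in $[0,8A)$.
Put $\chi_p(x) = \chi(d(x,p)/\eps)$ and $a_p(x) = (1, \eps^{-1}\exp_x^{-1}p) \in \R \oplus T_xM$, and let $\Sigma = \sum_p \chi_p \, a_p \otimes a_p$.

Let $\alpha, \beta \geq 0$ and let $\xi$ be a unit vector.
Every $p$ within $A\eps$ of $\exp_x(4A\eps\xi)$ has $\chi_p(x) = 1$ and $\ip{a_p, (\alpha,\beta\xi)} \geq \alpha + \beta$.
Hence $\Sigma \geq ck\eps^m$ by (S1).
Also $|\nabla^l \Sigma| \leq Ck\eps^{m-l}$ for $l \leq 2$.
We may therefore take $c_p = \chi_p \ip{a_p, \Sigma^{-1}(1,0)}$ and $b_p(\xi) = \chi_p \ip{a_p, \Sigma^{-1}(0,\xi/\eps)}$.
\end{proof}

The \emph{interpolant} of a function $F$ on $V$ is $\bar F = \sum_p c_p F_p$.
Let $\theta_p$ be the uniform probability density on $B(p,A\eps)$, so that $c \leq k^{-1}\sum_p \theta_p \leq C$.
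Since $F_p - \bar F = \sum_q c_q (F_p - F_q)$ and $d\bar F = \sum_{p,q} c_q \, dc_p \, (F_p - F_q)$, we have for $l = 1,2$
\begin{equation} \label{eq:interpolation}
  \frac1k \sum_p \int_M |F_p - \bar F|^l \theta_p + \eps^l \int_M |d\bar F|^l
  \leq \frac{C}{k^2\eps^m} \sum_{d(p,q) \leq 16A\eps} |F_p - F_q|^l .
\end{equation}

We will use two facts about the normal coordinates $z = \exp_x^{-1}$ at a point $x$.
Define smooth remainders $r$ and $\varrho$ by
\begin{align*}
  d(y,y')^2 &= |z(y) - z(y')|^2 + r(y,y'), \\
  z(y') &= z(y) + dz_y(\exp_y^{-1} y') + \varrho(y,y').
\end{align*}
In these coordinates the metric is Euclidean up to $O(|z|^2)$ and the Christoffel symbols are $O(|z|)$.
Thus $r$ vanishes to fourth order at $(x,x)$ and $\varrho$ to third order.
On $B(x,L\eps)$ we get, for $l \leq 2$ and uniformly in $x$,
\begin{equation} \label{eq:normal}
  |\nabla^l r| \leq C_L \eps^{4-l}, \qquad |\nabla^l \varrho| \leq C_L \eps^{3-l}, \qquad |\varrho(y,y')| \leq C_L \eps \, d(y,y')^2 .
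\end{equation}

For a configuration $X$ we introduce the rescaled defects
\begin{equation} \label{eq:defects}
\begin{aligned}
  s_{pq} &= \eps^{-3}\bigl(|X_p - X_q| - d(p,q)\bigr), \\
  e_{pq} &= \eps^{-4}\bigl(|X_p - X_q|^2 - d(p,q)^2\bigr) = 2\eps^{-1} d(p,q) s_{pq} + \eps^2 s_{pq}^2 .
\end{aligned}
\end{equation}
Real coefficients with $\sum_p \lambda_p = 0$ satisfy Schoenberg's identity~\cite{Schoenberg}, namely $|\sum_p \lambda_p X_p|^2 = -\frac12 \sum_{p,q} \lambda_p \lambda_q |X_p - X_q|^2$.
If $\lambda$ is supported near $x$, we can apply it to both $X$ and $z$ to find
\begin{equation} \label{eq:schoenberg}
  \Bigl| \sum_p \lambda_p X_p \Bigr|^2
  = \Bigl| \sum_p \lambda_p z(p) \Bigr|^2 - \frac12 \sum_{p,q} \lambda_p \lambda_q \bigl( \eps^4 e_{pq} + r(p,q) \bigr).
\end{equation}

\begin{lemma} \label{lem:key}
Let $\tau(x) = 1 + (k\eps^m)^{-2} \sum_{p,q \in B(x,8A\eps)} |e_{pq}|$.
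Then every configuration satisfies, pointwise on $M$,
\[
  |d\bar X^T d\bar X - g| \leq C \eps^2 \tau, \qquad |\nabla^2 \bar X|^2 \leq C \tau .
\]
\end{lemma}

\begin{proof}
Fix $x$ and a unit vector $\xi \in T_xM$.
By Lemma~\ref{lem:weights}, the interpolant of the normal coordinates is $\bar z(y) = z(y) + \sum_p c_p(y) \varrho(y,p)$ near $x$.
By~\eqref{eq:normal}, at $x$ we have $d\bar z(\xi) = \xi + O(\eps^2)$ and $\nabla^2 \bar z = O(\eps)$.

Apply~\eqref{eq:schoenberg} to $\lambda_p = dc_p(\xi)$ and to $\lambda_p = \nabla^2 c_p(\xi,\xi)$, both of which sum to zero.
The double sum is $O(\eps^2\tau)$ in the first case and $O(\tau)$ in the second.
Polarization completes the proof.
\end{proof}

\subsection{Compactness}

\begin{proposition} \label{prop:compact}
Let $X_j \colon V_j \to \R^{n_j}$ satisfy $\sigma(X_j) = O(\eps_j^6)$.
\begin{itemize}
\item The Hessians $\nabla^2 \bar X_j$ are bounded in $L^2$.
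For Lipschitz $u$, we have $X_j \to u$ in mean if and only if $\bar X_j \to u$ in $L^2$.
\item After rigid motions, $(\bar X_j)$ is precompact in $W^{1,2}(M,\R^n)$, and its limit points lie in $\Imm_n$.
For $m \leq 3$ it is precompact in $C^1$.
\end{itemize}
\end{proposition}

\begin{proof}
By (S2), \eqref{eq:moments} and the lower bound on the weights, for every fixed $L$,
\begin{equation} \label{eq:s-bound}
  \frac{1}{k^2\eps^m} \sum_{d(p,q) \leq L\eps} s_{pq}^2 \leq C_L \bigl(1 + \eps^{-6}\sigma(X)\bigr) = O(1).
\end{equation}
Put $S(x) = 1 + (k\eps^m)^{-2} \sum_{p,q \in B(x,8A\eps)} s_{pq}^2$.
Then $\int_M S = O(1)$ and $\sup S = O(\eps^{-m})$.
From~\eqref{eq:defects} we get $\tau \leq C(S^{1/2} + \eps^2 S)$, so Lemma~\ref{lem:key} gives
\begin{equation} \label{eq:hessian}
  \norm{d\bar X^T d\bar X - g}_{L^1} = O(\eps^2), \qquad |\nabla^2 \bar X| \leq C \bigl( S^{1/4} + \eps S^{1/2} \bigr).
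\end{equation}
Thus $\nabla^2 \bar X_j$ is the sum of a sequence that is bounded in $L^4$ and one that tends to zero in $L^2$.
For $F = X$ and $l = 2$, the right side of~\eqref{eq:interpolation} is $O(\eps^2)$.
Since $k^{-1}\sum_p\theta_p$ is bounded above and below, the two notions of convergence agree.

Expand $\bar X_j = \sum_{\alpha \geq 0} a_{j,\alpha} f_\alpha$ in a real orthonormal basis of Laplace eigenfunctions, with eigenvalues $0 = \lambda_0 < \lambda_1 \leq \dotsb$.
A translation makes $a_{j,0} = 0$.
By Gram--Schmidt, an orthogonal map of $\R^{n_j}$ then puts every $a_{j,\alpha}$ in $\R^\alpha$.
As $\sum_\alpha \lambda_\alpha^2 |a_{j,\alpha}|^2$ is bounded, the sequence is now precompact in $W^{1,2}$, even if $n = \infty$.
By~\eqref{eq:hessian}, any limit $u$ satisfies $du^T du = g$ and $\nabla^2 u \in L^4$.

If $m \leq 3$, then $\eps S^{1/4}$ is bounded, so $(\bar X_j)$ is bounded in $W^{2,4} \subset C^{1,1/4}$.
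Convergence in $W^{1,2}$ then implies convergence in $C^1$.
\end{proof}

\subsection{Existence of configurations of small stress}
\label{sec:small-stress}

For a curve $\gamma \colon [0,l] \to \ell^2$ with square-integrable derivative, we have
\begin{equation} \label{eq:chord}
  |\gamma(l) - \gamma(0)|^2 = l \int_0^l |\gamma'|^2 - \frac12 \int_0^l \! \int_0^l |\gamma'(t) - \gamma'(t')|^2 \, dt \, dt' .
\end{equation}
Apply this to the image, under a $C^{1,1}$ map $f$, of a shortest geodesic from $p$ to $q$.
With $d = d(p,q)$ and suprema over that geodesic, we obtain
\begin{equation} \label{eq:chord-bound}
\begin{aligned}
  d \, \bigl| |f(p) - f(q)| - d \bigr| &\leq \bigl| |f(p) - f(q)|^2 - d^2 \bigr| \\
  &\leq d^2 \sup |df^T df - g| + \tfrac{1}{12} d^4 \sup |\nabla^2 f|^2 .
\end{aligned}
\end{equation}

A map in $\Imm_n$ has to be smoothed before this can be used.
Choose vector fields $Y_1,\dotsc,Y_K$ that span every tangent space, and put $\Phi_y(x) = \exp_x(\sum_i y_i Y_i(x))$.
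For small $y \in \R^K$ each $\Phi_y$ is a diffeomorphism, and each map $y \mapsto \Phi_y(x)$ is a submersion.
Fix an even smooth probability density $\rho$ supported in the unit ball of $\R^K$.
Smoothing changes the induced metric only to second order, as in the commutator estimate of~\cite{CDS}.

\begin{proposition} \label{prop:upper}
If $n < \infty$ and $u \in \Imm_n$, then there is $X \colon V \to \R^n$ with $\sigma(X) \leq C\eps^6 \int_M (1 + |\nabla^2 u|^4)$.
\end{proposition}

\begin{proof}
Let $X$ be the restriction of the smooth map $f = \int \rho(y) \, u \circ \Phi_{\eps y} \, dy$.
The map $y \mapsto \Phi_{\eps y}(x)$ sends Lebesgue measure on the unit ball to at most $C\eps^{-m}$ times the volume on $B(x,C\eps)$.
Put $\beta(x) = 1 + \fint_{B(x,C\eps)} |\nabla^2 u|^2$.
Then $|\nabla^2 f|^2 \leq C\beta$.

For a unit vector $\xi \in T_xM$, let $F(y) = d(u \circ \Phi_{\eps y})(\xi)$.
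Its mean under $\rho$ is $df(\xi)$.
Its mean square is $\int \rho \, |d\Phi_{\eps y}(\xi)|^2 = 1 + O(\eps^2)$, because $u$ is isometric and $\rho$ is even.
Since $|\partial_y F| \leq C\eps \, (1 + |\nabla^2 u|(\Phi_{\eps y}x))$, the Poincar\'e inequality on the ball bounds its variance by $C\eps^2\beta(x)$.
Hence $|df^T df - g| \leq C\eps^2\beta$.

Suppose that $(i-1)\eps \leq d(p,q) < i\eps$ for an integer $i \geq 1$.
By~\eqref{eq:chord-bound} and (S2),
\[
  w_{pq} \bigl( |X_p - X_q| - \delta(p,q) \bigr)^2
  \leq C e^{-i/A} i^6 \eps^{6-m} \int_{B(p,Ci\eps)} (1 + |\nabla^2 u|^4).
\]
Each point of $M$ lies in the domain of integration for at most $Ci^{2m}(k\eps^m)^2$ such pairs.
Sum over $i$ and divide by $Z$.
\end{proof}

\subsection{Uniform convergence}

A small stress does not stop a few points from straying.
For minimizers we exclude this by Stampacchia's truncation method~\cite{Stampacchia}.

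\begin{lemma} \label{lem:uniform}
Let $X$ be a local minimizer of $\sigma$ and let $u \colon M \to \ell^2$ be $1$-Lipschitz.
Suppose that $|X_p - u(p)| > t_0$ for a fraction $v_0 \leq c$ of the points of $V$.
Then $\max_p |X_p - u(p)| \leq t_0 + C(\eps + v_0^{1/m})$.
\end{lemma}

\begin{proof}
Fix a unit vector $\nu \in \ell^2$ and put $f_p = \ip{X_p - u(p), \nu}$.
Let $\nu'$ be the projection of $\nu$ onto the target of $X$.
For $h \colon V \to \R$, the right derivative of $t \mapsto \sigma(X - t h \nu')$ at zero is nonnegative.
Since $u$ is $1$-Lipschitz, this gives
\begin{equation} \label{eq:euler-lagrange}
  \sum_{p,q} w_{pq} (f_p - f_q)(h_p - h_q) \leq \sum_{p,q} w_{pq} \bigl(\delta(p,q) + d(p,q)\bigr) |h_p - h_q| .
\end{equation}

Let $t \geq t_0$, and let $v = v(t) \leq v_0$ be the fraction of points with $f > t$.
Take $h = (f-t)_+$, so that the left side of~\eqref{eq:euler-lagrange} is at least $\sum w_{pq}(h_p - h_q)^2$.
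Only pairs that meet $\{f > t\}$ contribute.
By Cauchy--Schwarz and~\eqref{eq:moments} we get first $\sum w_{pq}(h_p - h_q)^2 \leq C\eps^2 Zv$, and then $\sum w_{pq}|h_p - h_q| \leq C\eps Zv$.
The right side of~\eqref{eq:interpolation}, for $F = h$ and $l = 1$, is thus at most $C\eps v$.

Put $I = k^{-1}\sum_p h_p$ and $\theta = k^{-1}\sum_{f_p > t}\theta_p$.
We have $\|\bar h\|_{L^1} \leq CI$ and $\|d\bar h\|_{L^1} \leq Cv$.
Also $\theta \leq C$ and $\int\theta = v$, so $\|\theta\|_{L^m} \leq Cv^{1/m}$.
By~\eqref{eq:interpolation} and the Sobolev embedding $W^{1,1} \subset L^{m/(m-1)}$,
\[
  I \leq C\eps v + \int_M |\bar h| \, \theta \leq C\eps v + Cv^{1/m}(v + I).
\]
If $v_0$ is small, it follows that $I \leq Cv(\eps + v^{1/m})$.
By Markov's inequality, raising $t$ by $Cv^{1/m}$ therefore at least halves $v$, as long as $v \geq \eps^m/2A$.
Summing a geometric series, we find $t_1 \leq t_0 + Cv_0^{1/m}$ with $v(t_1) < \eps^m/2A$.

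Finally, let $h$ be the indicator of a point $p$ at which $f$ is maximal.
Then~\eqref{eq:euler-lagrange} gives $\sum_q w_{pq}(f_p - f_q) \leq Ck\eps^{m+1}$, and all the terms are nonnegative.
So $f > f_p - C\eps$ at no fewer than half of the points in $B(p,A\eps)$.
By (S1), $v(f_p - C\eps) \geq \eps^m/2A$, which forces $f_p \leq t_1 + C\eps$.
The constants do not depend on $\nu$.
\end{proof}

\subsubsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:embedding}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps_j^{-6}\sigma(X_j)$ has a bounded subsequence, then $\Imm_n$ is not empty by Proposition~\ref{prop:compact}.
If $\Imm_n$ is not empty, Proposition~\ref{prop:upper} gives $\sigma(X_j) = O(\eps_j^6)$; for $n = \infty$ we apply it to a Nash embedding.
Proposition~\ref{prop:compact} then provides subsequences that converge in mean to some $u \in \Imm_n$.
For each $t_0 > 0$, the fraction $v_0$ in Lemma~\ref{lem:uniform} tends to zero, so the convergence is uniform.
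\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Restrict the given embedding to $V_j$, or a Nash embedding if $n = \infty$.
It is bi-Lipschitz, so by~\eqref{eq:chord-bound}, (S2) and~\eqref{eq:moments} this configuration has $\sigma = O(\eps^6)$ and $\varpi = O(1)$.
The same bounds therefore hold for $X_j$, and Proposition~\ref{prop:compact} applies.

The first term of $\varpi$ bounds $e_{pq}$ for $d(p,q) \leq 16A\eps$.
Hence $\tau$ is bounded, and Lemma~\ref{lem:key} bounds $\nabla^2\bar X_j$ uniformly.
Any subsequence of $(\bar X_j)$ that converges in $W^{1,2}$ thus converges in $C^1$, to an isometric immersion $u$ of class $C^{1,1}$.
As $X_p - \bar X(p) = \sum_q c_q(p)(X_p - X_q) = O(\eps)$, we have $X_j \to u$ uniformly along it.
The second term of $\varpi$ gives $d(p,q) \leq C(\eps + |X_p - X_q|)$.
In the limit $d(x,y) \leq C|u(x) - u(y)|$, so $u$ is injective.
\end{proof}

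\section{The bending energy of the limit}
\label{sec:bending}

In high codimension $\Imm_n$ is very large, and we now ask which of its elements the stress selects.
To obtain an answer that does not depend on the arrangement of the points, we let the weights reach across many of them.

\subsection{Chord defects and their relaxation}

\begin{definition}
A sequence of samples is \emph{fine} if $\delta_j = d$ and there are measurable maps $T_j \colon M \to V_j$, with fibers of equal volume, such that $\sup_x d(x,T_jx) = o(\eps_j)$.
\end{definition}

Independent uniform points are almost surely fine when $k\eps^m/(\log k)^2 \to \infty$, by the transport estimates of~\cite{GGHS}.
For a map $f$ on $M$ and $z \in T_xM$, write
\[
  Q_f(x,z) = |\nabla^2 f_x(z,z)|^2 .
\]
If $f$ is isometric, then $\nabla^2 f$ is its second fundamental form.
By~\eqref{eq:chord}, the defect $e$ of the pair $x, \exp_x(\eps z)$ then tends to $-Q_f(x,z)/12$.
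A configuration can offset part of this defect in two ways.
A strain of size $\eps^2$ adds a quadratic form in $z$.
A spiral of radius $\eps^2$ and wavelength of order $\eps$ adds a positive multiple of $1 - \cos\ip{\xi,z}$.
We will show that there are no other ways.

\begin{definition}
On a Euclidean space of dimension $m$, let $\cone$ be the convex cone of finite sums
\[
  \psi(z) = h(z) + \sum_l a_l \bigl(1 - \cos\ip{\xi_l,z}\bigr),
\]
where $h$ is any real quadratic form and $a_l \geq 0$.
For a function $F$ and a quartic form $Q$, put
\[
  \norm{F}_*^2 = \frac{\int F(z)^2 \, (2|z|)^{-2} e^{-|z|} \, dz}{\int e^{-|z|} \, dz},
  \qquad
  W(Q) = \inf_{\psi \in \cone} \norm{\psi - Q/12}_*^2 .
\]
The \emph{bending energy} of $u \in \Imm_\infty$ is $\Bend(u) = \fint_M W(Q_u(x,\cdot)) \, dx$.
\end{definition}

Lemma~\ref{lem:isotropic} below shows that $\Bend(u)$ is comparable to $\fint_M |\nabla^2 u|^4$, with constants that depend only on $m$.

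\begin{theorem} \label{thm:bending}
Let the samples be fine.
\begin{enumerate}
\item If $X_j \to u$ in mean, with $u \in \Imm_\infty$, then $\liminf \eps_j^{-6}\sigma(X_j) \geq \Bend(u)$.
\item For every $u \in \Imm_\infty$ and $\beta > 0$ there are a finite $n'$ and configurations $X_j \colon V_j \to \R^{n'}$ with $\limsup \eps_j^{-6}\sigma(X_j) \leq \Bend(u) + \beta$.
\item If $n_j \to \infty$ and $X_j$ minimizes the stress in $\R^{n_j}$, then
\[
  \lim_{j \to \infty} \eps_j^{-6}\sigma(X_j) = \min_{\Imm_\infty} \Bend,
\]
and every limit in Theorem~\ref{thm:main} attains this minimum.
\end{enumerate}
\end{theorem}

The third statement follows from the first two and Theorem~\ref{thm:main}.
To prove those, we write sums over pairs as integrals over $M \times M$, with $p = Tx$ and $q = Ty$.
Since $w_{Tx,Ty} = (1 + o(1)) e^{-d(x,y)/\eps}$ uniformly, and the set where $Tx = Ty$ has measure $o(\eps^m)$, we have
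\begin{equation} \label{eq:stress-integral}
  \eps^{-6}\sigma(X) = \frac{1 + o(1)}{\eps^m \int e^{-|z|} dz} \fint_M \int_M s_{Tx,Ty}^2 \, e^{-d(x,y)/\eps} \, dy \, dx .
\end{equation}

\subsection{The lower bound}

Let $\overline{\cone}$ be the closure of $\cone$ in $L^1_\loc(\R^m)$.
Being convex, it is also weakly closed.

\begin{lemma} \label{lem:closure}
Every $\psi \in \overline{\cone}$ with $\norm{\psi}_* < \infty$ is a $\norm{\cdot}_*$-limit of elements of $\cone$.
\end{lemma}

\begin{proof}
Write $\cone_*$ for the closure of $\cone$ in the Hilbert norm $\norm{\cdot}_*$.
Let $\psi_i = h_i + \int (1 - \cos\ip{\xi,z}) \, d\nu_i(\xi)$ be elements of $\cone$ that tend to $\psi$ in $L^1_\loc$.
Take a radial probability density $\omega \in C_c^\infty(\R^m)$ with characteristic function $\hat\omega$.
The second moments of $2\omega - \omega * \omega$ vanish, and its integral against $\psi_i$ is $\int (1 - \hat\omega)^2 d\nu_i$.
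Hence $\int \min(1,|\xi|^4) \, d\nu_i$ is bounded.

Split $\psi_i = \psi_i' + \psi_i''$, where $\psi_i''$ collects the terms with $|\xi| > 1$.
Then $\psi_i''$ is uniformly bounded, and $\psi_i'$ is a quadratic form up to a uniform error $O(|z|^4)$.
These forms are bounded, because $\psi_i$ is bounded in $L^1_\loc$.
So $|\psi_i'| \leq C(|z|^2 + |z|^4)$, and a subsequence of $(\psi_i')$ converges weakly for $\norm{\cdot}_*$ to some $\psi' \in \cone_*$.
Passing to a vague limit $\nu$ of the remaining measures, we find
\[
  \psi - \psi' = a + \int \bigl(1 - \cos\ip{\xi,z}\bigr) \, d\nu(\xi),
\]
where $a \geq 0$ is the mass that escapes to infinity.

Both terms on the right are nonnegative, so both have finite norm.
The integral is the monotone limit of its restrictions to bounded sets of $\xi$, and these are norm limits of finite sums.
If $a > 0$, then the constant $1$ has finite norm, and it is the weak limit of $1 - \cos\ip{\xi,z}$ as $\xi \to \infty$.
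Thus both terms lie in $\cone_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bending}(1)]
We may assume that $\eps^{-6}\sigma(X)$ converges to a finite limit.
We regard functions of $(x,y)$ as functions on $TM$, through $y = \exp_x(\eps z)$.
By~\eqref{eq:s-bound}, a subsequence of the functions $s_{Tx,Ty}$ converges weakly in $L^2_\loc(TM)$ to some $s$.
By~\eqref{eq:defects}, $e_{Tx,Ty}$ then converges to $e = 2|z|s$ weakly in $L^2_\loc$, up to a term that tends to zero in $L^1_\loc$.
Lower semicontinuity in~\eqref{eq:stress-integral} gives
\[
  \lim \eps^{-6}\sigma(X) \geq \fint_M \norm{e(x,\cdot)}_*^2 \, dx .
\]
By Lemma~\ref{lem:closure}, it suffices to show that $\psi = e + Q_u/12$ lies in $\overline{\cone}$ on almost every tangent space.

\emph{Extending the configuration.}
We need an extension of $X$ that keeps its oscillations.
Put $\tilde X(x) = \sum_q \lambda_q(x) X_q$, where
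\[
  \lambda_q(x) = \mathbf{1}_{q = Tx} - b_q(\exp_x^{-1} Tx).
\]
The second term is $o(1)/(k\eps^m)$.
Moreover $\sum_q \lambda_q(x) = 1$ and $\sum_q \lambda_q(x)\exp_x^{-1}q = 0$.
By~\eqref{eq:defects} and~\eqref{eq:s-bound}, the averages of $|e_{Tx,q}|$ and of $|e_{qq'}|$ over $q,q' \in V \cap B(x,L\eps)$ are bounded in $L^1(M)$.
Applying~\eqref{eq:schoenberg} to $\lambda_q(x) - c_q(x)$, we conclude that
\begin{equation} \label{eq:tilde}
  \|\tilde X - \bar X\|_{L^2} = O(\eps^2).
\end{equation}

Next apply~\eqref{eq:schoenberg}, centered at $x$, to $\lambda_q(y) - \lambda_q(x)$ with $d(x,y) \leq L\eps$.
The vector on the right is $z(y) + \sum_q \lambda_q(y)\varrho(y,q)$, which equals $z(y) + o(\eps^3)$ by~\eqref{eq:normal}.
The terms in $r$ sum to $r(Tx,Ty) + o(\eps^4)$.
This is $o(\eps^4)$ by~\eqref{eq:normal}, since $r(x,y) = 0$.
The terms in $e$ sum to $\eps^4 e_{Tx,Ty}$, up to $o(\eps^4)$ times averages of the kind just considered.
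Therefore
\[
  \eps^{-4}\bigl(|\tilde X(y) - \tilde X(x)|^2 - d(x,y)^2\bigr) - e_{Tx,Ty} \to 0 \quad \text{in } L^1_\loc(TM).
\]

Along almost every unit speed geodesic $\gamma$, the curve $u \circ \gamma$ has unit speed and second derivative $\nabla^2u(\gamma',\gamma')$.
The geodesic flow acts strongly continuously on $L^2_\loc(TM)$.
So~\eqref{eq:chord} gives $\eps^{-4}(|u(y) - u(x)|^2 - d(x,y)^2) \to -Q_u/12$ in $L^1_\loc$.
Altogether,
\begin{equation} \label{eq:weak-limit}
  \eps^{-4}\bigl(|\tilde X(y) - \tilde X(x)|^2 - |u(y) - u(x)|^2\bigr) \to \psi \quad \text{weakly in } L^1_\loc .
\end{equation}

\emph{Averaging over the base point.}
We now work in a chart, and use $y = x + \eps z$ in place of $y = \exp_x(\eps z)$.
This change of the variable $z$ tends to the identity in $C^1_\loc$, so it does not affect~\eqref{eq:weak-limit}.
Write $\delta_z f(x) = f(x + \eps z) - f(x)$.
For a real smooth cut-off $\zeta$ in the chart, expanding the squares gives
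\begin{align*}
  \int \zeta(x)\zeta(x + \eps z) |\delta_z f|^2 dx
  &= \int |\delta_z(\zeta f)|^2 dx \\
  &\quad + \int \zeta |f|^2 \bigl( \zeta(x + \eps z) + \zeta(x - \eps z) - 2\zeta(x) \bigr) dx .
\end{align*}
Subtract the identity for $f = u$ from the one for $f = \tilde X$.
By Proposition~\ref{prop:compact} and~\eqref{eq:tilde}, $\tilde X \to u$ in $L^2$.
Taylor's formula for $\zeta$ then shows that the last terms differ by a quadratic form in $z$ plus $o(\eps^4)|z|^4$.

Put $U = \zeta u$ and $F = \zeta(\tilde X - u)$.
By Plancherel's theorem, the first terms on the right differ by
\[
  \int \bigl(2 - 2\cos\ip{\eps\xi,z}\bigr) \bigl( |\hat F|^2 + 2\re\langle \hat U,\hat F \rangle \bigr) \, d\xi .
\]
The contribution of $|\hat F|^2$ lies in $\overline{\cone}$.
In the cross term we expand the cosine on $|\xi| \leq 1/\eps$.
It then becomes a quadratic form in $z$, up to an error of at most
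\[
  C\eps^4 (1 + |z|^4) \int |\xi|^2 |\h U| \cdot \min(|\xi|,1/\eps)^2 |\hat F| \, d\xi .
\]
Here $|\xi|^2|\hat U|$ is a fixed element of $L^2$.
The other factor is bounded in $L^2$, by Proposition~\ref{prop:compact} and~\eqref{eq:tilde}, and it tends to zero in $L^2_\loc$.
So the integral tends to zero.

In view of~\eqref{eq:weak-limit}, we have exhibited $\int \zeta(x)^2 \psi(x,\cdot) \, dx$ as a weak limit of elements of $\overline{\cone}$.
It therefore lies in $\overline{\cone}$.
Letting $\zeta^2$ concentrate at Lebesgue points, we get $\psi(x,\cdot) \in \overline{\cone}$ for almost every $x$.
\end{proof}

\subsection{The upper bound}

We use Nash's theorem in its stable form~\cite{Nash56,Gunther}: there are $n_0$ and $C$ such that every smooth metric sufficiently close to $g$ in $C^\infty$ is induced by a smooth embedding into $\R^{n_0}$ of $C^2$-norm at most $C$.
The spirals below are those of~\cite{Nash54}.

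\begin{proof}[Proof of Theorem~\ref{thm:bending}(2)]
\emph{Reduction to smooth immersions.}
The function $\sqrt{W}$ is Lipschitz, so $\Bend(u)$ is continuous in the tensor $Q_u \in L^2$.
We will approximate this tensor by that of a smooth isometric immersion with finite-dimensional target.

Let $f$ be smooth with finite-dimensional range; such maps are dense in $W^{2,4}(M,\ell^2)$.
With $\Phi$ and $\rho$ as in Section~\ref{sec:small-stress} and small $t > 0$, define a smooth map into a Hilbert space by
\[
  f_t \colon M \to L^2(\rho\,dy;\ell^2), \qquad f_t(x) = \bigl( y \mapsto f(\Phi_{ty}x) \bigr).
\]
Its induced metric is $\int \rho \, \Phi_{ty}^*(df^Tdf) \, dy$, and $Q_{f_t} = \int \rho \, Q_{f \circ \Phi_{ty}} \, dy$.
For fixed $t$, this averaging operator on metrics has a smooth kernel, because $y \mapsto \Phi_{ty}(x)$ is a submersion.
Let first $f \to u$ in $W^{2,4}$ and then $t \to 0$.
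The induced metric converges to $g$ in $C^\infty$, and $Q_{f_t} \to Q_u$ in $L^2$.
Each $f_t$ is also the $C^\infty$-limit of its finite-dimensional projections.

We thus obtain smooth maps $f_i$, with finite-dimensional targets, such that $g_i = df_i^Tdf_i \to g$ in $C^\infty$ and $Q_{f_i} \to Q_u$ in $L^2$.
Fix a small $\alpha > 0$.
For large $i$, the metric $g + (\alpha^{-1} - 1)(g - g_i)$ is induced by a smooth map $\iota_i$ of $C^2$-norm at most $C$.
The map $(\sqrt{1-\alpha}\,f_i, \sqrt{\alpha}\,\iota_i)$ is then isometric, and its quartic form is $(1-\alpha)Q_{f_i} + O(\alpha)$.
We may therefore assume that $u$ is smooth with finite-dimensional target.

\emph{Adding strain and spirals.}
At each point choose an almost optimal element of $\cone$.
Extend its quadratic form to a smooth tensor, and its covectors $\xi_l$ to differentials of smooth functions.
The result remains almost optimal nearby.
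Now take a finite partition of unity that consists of squares of smooth functions.
By convexity of $\norm{\cdot}_*^2$, we obtain a smooth field $h$ of quadratic forms and smooth real functions $a_l,\vartheta_l$ such that
\[
  \psi(x,z) = h_x(z) + \sum_l 2a_l(x)^2 \bigl(1 - \cos d\vartheta_l(z)\bigr)
\]
satisfies $\fint_M \norm{\psi - Q_u/12}_*^2 \leq \Bend(u) + \beta$.

Choose $L$ so that $Lg + h$ is a metric, and a smooth map $\iota$ that induces it.
Let $X$ be the restriction to $V$ of
\[
  \Bigl( \sqrt{1 - L\eps^2} \, u, \ \eps \, \iota, \ \bigl(\eps^2 a_l \, e^{i\vartheta_l/\eps}\bigr)_l \Bigr).
\]
Write $q = \exp_p(\eps z)$ with $\eps|z| = d(p,q)$.
By~\eqref{eq:chord} and Taylor's formula, $e_{pq} = \psi(p,z) - Q_u(p,z)/12 + o(1)$, uniformly for bounded $z$.
For all pairs, $|e_{pq}| \leq C(|z|^2 + |z|^4)$, so that $|s_{pq}| \leq C(|z| + |z|^3)$.
By~\eqref{eq:defects} and dominated convergence in~\eqref{eq:stress-integral}, $\eps^{-6}\sigma(X)$ tends to $\fint_M \norm{\psi - Q_u/12}_*^2$.
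\end{proof}

\section{The algorithm: associating an embedding to a truncation}
\label{sec:algorithm}

We return to the setting of Section~\ref{sec:states}.
For states of dispersion $O(\Lambda^{-2})$, the Kantorovich--Rubinstein distance between the measures $\mu_v$ equals the distance between their barycenters up to $O(\Lambda^{-1})$, by~\cite[Section~3.2]{GS}.
Our theorems therefore apply to that distance at scale $\eps = \Lambda^{-1/3}$.
However, its definition uses the untruncated triple, and we would like to reach the scale $\Lambda^{-1}$.
Since only short distances matter, a local formula solves both problems.

\subsection{Short distances from commutators}

The input consists of the dimension $m$ and the $N+1$ Hermitian matrices $D_\Lambda$ and $\phi_{a,\Lambda} = P_\Lambda\phi_aP_\Lambda$.
For a unit vector $v \in H_{\Lambda/2}$, define
\begin{gather*}
  y_a(v) = \ip{v,\phi_{a,\Lambda}v}, \qquad \eta(v) = \sum_a \norm{(\phi_{a,\Lambda} - y_a(v))v}^2, \\
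  G_{ab}(v) = \re \ip{[D_\Lambda,\phi_{a,\Lambda}]v, [D_\Lambda,\phi_{b,\Lambda}]v}.
\end{gather*}
Let $G(v)^+$ be obtained from $G(v)$ by inverting its $m$ largest eigenvalues and replacing the others by zero.
We will see that this is well defined for localized $v$.
For two states, write $\Delta y = y(v') - y(v)$ and put
\begin{equation} \label{eq:spectral-distance}
  \delta(v,v')^2 = \tfrac12 \ip{\Delta y, \bigl(G(v)^+ + G(v')^+\bigr)\Delta y} + |\Delta y|^4 .
\end{equation}
The symmetrized expression is due to Singer and Coifman~\cite{SC}, who obtain $G$ as the covariance of a diffusion.
The quartic term serves to keep distant points apart.

Given $\eps$ and a target dimension $n$, the algorithm is as follows.
\begin{algorithmic}[1]
\State Let $V$ be empty.
\While{some unit vector $v \in H_{\Lambda/2}$ has $\eta(v) \leq \eps^2$ and $|y(v) - y(v')| \geq \eps$ for all $v' \in V$}
  \State Add $v$ to $V$.
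\EndWhile
\State Compute $\delta$ on $V \times V$ from~\eqref{eq:spectral-distance}.
\State Return a minimizer $X \colon V \to \R^n$ of $\sigma$, or of $\sigma + \eps^6\varpi$.
\end{algorithmic}

\subsection{Convergence of the algorithm}

\begin{proposition} \label{prop:spectral}
There are constants $C_0$, $\eps_0$ and $A$, depending on $D$ and $\phi$, with the following property.
If $C_0/\Lambda \leq \eps \leq \eps_0$, then the barycenters of the states in $V$ are distinct, and together with $\delta$ they form a sample of $M$ at scale $\eps$.
Their number is comparable to $\eps^{-m}$.
\end{proposition}

\begin{proof}
\emph{Removing the cut-off.}
Let $B$ be a smooth bundle endomorphism and put $Y = (1 - P_\Lambda)BP_{\Lambda/2}$.
The operator $[D^2,B]$ has order one, so $\|D^2Y - YD^2\| \leq C\Lambda$.
Hence $\Lambda^2\norm{Y} \leq \|D^2Y\| \leq \frac14\Lambda^2\norm{Y} + C\Lambda$, which gives $\norm{Y} \leq C/\Lambda$.
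Apply this to $B = \phi_a$ and to $B = [D,\phi_a]$, and use the Clifford relations.
If $\eta(v) \leq \eps^2$, we find
\[
  \int |\phi - y(v)|^2 d\mu_v \leq C\eps^2, \qquad G(v) = \int \mathsf{G} \, d\mu_v + O(\eps^2),
\]
where $\mathsf{G} = d\phi \, d\phi^T$ is a smooth matrix function of constant rank $m$.

\emph{Evaluation at the barycenter.}
Let $p$ be a barycenter of $v$.
The vector $y(v) - \phi(p)$ is normal to $\phi(M)$ at $\phi(p)$ and has length $O(\eps)$.
As $\phi$ is bi-Lipschitz, $\int d(p,\cdot)^2d\mu_v \leq C\eps^2$.
Any fixed smooth function can be written as
\[
  f = f(p) + \ip{\ell,\phi - \phi(p)} + O\bigl(d(p,\cdot)^2\bigr),
\]
with $\ell$ tangent to $\phi(M)$ at $\phi(p)$.
The middle term has mean zero under $\mu_v$, so $\int f \, d\mu_v = f(p) + O(\eps^2)$.
In particular $y(v) = \phi(p) + O(\eps^2)$ and $G(v) = \mathsf{G}(p) + O(\eps^2)$.
The nonzero eigenvalues of $\mathsf{G}$ are bounded below, so $G(v)^+$ is well defined and equals $\mathsf{G}(p)^+ + O(\eps^2)$.

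\emph{Condition (S2).}
Let $v \neq v'$ in $V$ have barycenters $p,q$, and put $d = d(p,q)$.
Since $|\Delta y| \geq \eps$, we have $d \geq c\eps$, and $|\Delta y|$ is comparable to $d$.
Write $\Delta y = \phi(q) - \phi(p) + \nu_q - \nu_p$, where $\nu_p,\nu_q$ are normal vectors of length $O(\eps^2)$.
Then $\mathsf{G}(p)^+\nu_p = 0$ and $\mathsf{G}(p)^+\nu_q = (\mathsf{G}(p)^+ - \mathsf{G}(q)^+)\nu_q = O(\eps^2 d)$.
It follows that $\ip{\Delta y,G(v)^+\Delta y} = F(p,q) + O(d^4)$, where
\[
  F(p,q) = \ip{\phi(q) - \phi(p), \mathsf{G}(p)^+\bigl(\phi(q) - \phi(p)\bigr)} = d^2 + O(d^3).
\]
At $p,q = \exp_x(\pm z/2)$, the smooth function $F(p,q) + F(q,p)$ is even in $z$, so its cubic term vanishes.
Thus $\delta^2 = d^2 + O(d^4)$, and $|\delta - d| \leq Cd^3$.
This also gives $d \leq 2\delta$ for small $d$.
For the remaining pairs $\delta \geq |\Delta y|^2 \geq c$.

\emph{Condition (S1).}
Fix $x \in M$.
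Take a smooth section $b$ of norm one, supported in $B(x,L/\Lambda)$, with $\norm{Db} \leq C\Lambda/L$.
Let $0 \leq \chi \leq 1$ be smooth, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$.
Then $\norm{b - \chi(D/\Lambda)b} \leq 4\norm{Db}/\Lambda \leq \frac12$ for a fixed large $L$.
Fourier inversion and the bound $\|[\phi_a,e^{itD}]\| \leq C|t|$ give $\norm{[\phi_a,\chi(D/\Lambda)]} \leq C/\Lambda$.

So the normalization $v$ of $\chi(D/\Lambda)b$ satisfies $\sum_a\norm{(\phi_a - \phi_a(x))v}^2 \leq (C_0/\Lambda)^2$ for a suitable $C_0$.
It follows that $\eta(v) \leq \eps^2$ and $|y(v) - \phi(x)| \leq \eps$.
By maximality, some $v' \in V$ has $|y(v') - \phi(x)| \leq 2\eps$.
The barycenters are thus $C\eps$-dense as well as $c\eps$-separated, which proves (S1) and the count.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:embedding} now give the reconstruction.

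\begin{corollary} \label{cor:reconstruction}
Let $D$ be any self-adjoint Dirac-type operator on $M$, and suppose that $M$ has a smooth isometric embedding into $\R^n$.
Let $\Lambda \to \infty$ and $\eps \to 0$ with $\eps \geq C_0/\Lambda$, and identify the states with their barycenters.
Then, after rigid motions, every sequence of outputs of the algorithm has a subsequence that converges uniformly to an element of $\Imm_n$.
With the penalty, the limit is an isometric embedding of class $C^{1,1}$.
\end{corollary}

Since $k^{-1/m}$ is comparable to $\eps$, one may equally use the weights $\exp(-k^{1/m}\delta)$.

\section{Examples: spheres and tori}
\label{sec:examples}

\subsection{Positively curved surfaces}

When the isometric immersion is unique, there is no need for subsequences or for a penalty.
This covers the round sphere in $\R^3$, which is the example computed in~\cite{GS}.

\begin{corollary}
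Let $g$ be a smooth metric of positive curvature on $S^2$.
For any samples at scales $\eps_j \to 0$, including those of Proposition~\ref{prop:spectral}, the stress minimizers in $\R^3$ converge uniformly, after rigid motions, to the convex isometric embedding of $(S^2,g)$.
Their interpolants converge in $C^1$.
\end{corollary}

\begin{proof}
A smooth isometric embedding exists by the solution of Weyl's problem~\cite{Nirenberg}.
Hornung and Vel\v{c}i\'c~\cite{HV} prove that every $W^{2,2}$ isometric immersion into $\R^3$ of a surface with a smooth metric of positive curvature is smooth.
By the theorems of Hadamard and Cohn-Vossen, any two smooth isometric immersions of $(S^2,g)$ into $\R^3$ are congruent convex embeddings; see~\cite{HanHong}.
So $\Imm_3$ is a single congruence class, and Theorem~\ref{thm:main} and Proposition~\ref{prop:compact} apply.
\end{proof}

\subsection{Round spheres in any codimension}

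For a nonnegative quartic form $Q$, let $\bar Q$ be its mean over the unit sphere.
Put $a = (m+2)(m+3)$ and $\gamma_m = m(m+1)(m+2)(m+3)(2m+7)/288$.

\begin{lemma} \label{lem:isotropic}
We have $W(Q) \geq \gamma_m\bar Q^2$, with equality if $Q$ is a multiple of $|z|^4$.
\end{lemma}

\begin{proof}
Let $R(z) = a|z|^2 - |z|^4$.
From $\int_0^\infty t^{l-1}e^{-t}dt = \Gamma(l)$ and rotation invariance, $R$ is orthogonal to all quadratic forms and $\norm{R/12}_*^2 = \gamma_m$.

Put $t = (1 + |\xi|^2)^{-1}$ and $s = (m+1)/2$.
Up to a positive factor, the Fourier transform of $e^{-|z|}$ is $t^s$.
That of $(a - |z|^2)e^{-|z|}$ is then
\[
  J(t) = at^s + 3(m+1)t^{s+1} - (m+1)(m+3)t^{s+2} .
\]
On $(0,1]$ we have
\[
  J'(t) = \tfrac12(m+1)(m+3) \, t^{s-1}(1-t)\bigl(m + 2 + (m+5)t\bigr) \geq 0.
\]
The inner product of $R$ with $1 - \cos\ip{\xi,z}$ is a positive multiple of $J(1) - J(t)$, and so it is nonnegative.
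For every $\psi \in \cone$, therefore,
\[
  \ip{R,\psi - Q/12}_* \geq -\tfrac{1}{12}\bar Q\ip{R,|z|^4}_* = \tfrac{1}{12}\bar Q\norm{R}_*^2 ,
\]
and Cauchy--Schwarz gives the inequality.
For equality take $\psi = a\bar Q|z|^2/12$.
\end{proof}

\begin{proposition} \label{prop:first}
Suppose that $M$ has an isometric immersion $u_0$ into $\R^{n_0}$ by eigenfunctions for the first positive Laplace eigenvalue $\lambda_1$, and that $Q_{u_0} = \kappa^2|z|^4$ for a constant $\kappa$.
Let the samples be fine, and let $X_j$ minimize the stress in $\R^{n_j}$, where $n_j \geq n_0$.
Then $\eps_j^{-6}\sigma(X_j) \to \gamma_m\kappa^4$.
The components of every limit in Theorem~\ref{thm:main} are $\lambda_1$-eigenfunctions, up to additive constants.
\end{proposition}

\begin{proof}
The configuration $(1 + a\kappa^2\eps^2/24)\,u_0$ has defects $e \to \kappa^2R/12$.
As in the proof of Theorem~\ref{thm:bending}(2), it follows that $\limsup\eps_j^{-6}\sigma(X_j) \leq \gamma_m\kappa^4$.

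For $u \in \Imm_\infty$ we have $m(m+2)\bar Q_u = |\Delta u|^2 + 2|\nabla^2u|^2$, where we now use the Hilbert--Schmidt norm.
Bochner's formula turns this into
\[
  m(m+2)\fint_M\bar Q_u = 3\fint_M|\Delta u|^2 - 2\fint_M\scal ,
\]
an integrated form of an identity used by Petrunin~\cite{Petrunin}.
Moreover $\fint|\Delta u|^2 \geq \lambda_1\fint|du|^2 = m\lambda_1$, with equality exactly for $\lambda_1$-eigenfunctions plus constants.
Comparison with $u_0$ gives $\fint\bar Q_u \geq \kappa^2$, with the same case of equality.

By Lemma~\ref{lem:isotropic}, $\Bend(u) \geq \gamma_m(\fint\bar Q_u)^2 \geq \gamma_m\kappa^4$.
If $u$ is a limit of minimizers, Theorem~\ref{thm:bending}(1) forces equality throughout.
Every subsequence has such a limit, so both claims follow.
\end{proof}

\begin{corollary}
For fine samples of the unit sphere $S^m$ and $n_j \geq m+1$, the stress minimizers converge uniformly, after rigid motions, to the standard embedding.
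Their stress is $(\gamma_m + o(1))\eps_j^6$; in particular it is $(55/12 + o(1))\eps_j^6$ on $S^2$.
\end{corollary}

\begin{proof}
The standard embedding satisfies the hypotheses of Proposition~\ref{prop:first}, with $\kappa = 1$.
Every limit is thus the restriction of an affine map of $\R^{m+1}$.
That map is isometric, since every vector of $\R^{m+1}$ is tangent to the sphere somewhere.
\end{proof}

\subsection{A torus that is wrapped twice}

\begin{proposition} \label{prop:torus}
There is a flat torus $M$ with the following property.
For all large $n$ it has a smooth isometric embedding into $\R^n$, yet for fine samples no limit of stress minimizers in $\R^n$ is injective.
\end{proposition}

\begin{proof}
Let $m \geq 8$ be a power of two, and let $L \subset \R^m$ be the Barnes--Wall lattice, scaled to covolume one.
Its shortest nonzero vectors have length $\ell = (m/2)^{1/4}$~\cite{BW}, and they form a spherical $7$-design $S$~\cite{Bachoc}.
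In particular, $\sum_{\xi \in S}\ip{\xi,z}^2$ and $\sum_{\xi \in S}\ip{\xi,z}^4$ are multiples of $|z|^2$ and $|z|^4$.

Suppose that every point of $\frac12L$ were within distance $\ell$ of $L$.
By iteration, every point of $\bigcup_i2^{-i}L$, and hence of $\R^m$, would be within $2\ell$ of $L$.
The ball of radius $2\ell$ would then have volume at least one.
But its volume is at most $(2\ell\sqrt{2\pi e/m})^m$, which is less than one for large $m$.

For large $m$ we can therefore choose $\xi_0 \in \frac12L$ at distance greater than $\ell$ from $L$.
The lattice $L' = L \cup (\xi_0 + L)$ again has $S$ as its set of shortest vectors.
Let $M = \R^m/2\pi(L')^*$, where the star denotes the dual lattice.
Its first eigenspace is spanned by the functions $e^{i\ip{\xi,x}}$ with $\xi \in S$.
By the design property, a multiple of $x \mapsto (e^{i\ip{\xi,x}})_{\xi \in S}$ satisfies the hypotheses of Proposition~\ref{prop:first}.
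For $n \geq 2|S|$, every limit of minimizers thus factors through the double covering $M \to \R^m/2\pi L^*$.
The embedding is provided by Nash's theorem.
\end{proof}

\section{Final remarks}

Section~\ref{sec:limit} uses only the decay of the weights and their lower bound at distances up to a fixed multiple of $\eps$.
Its results therefore also hold for Gaussian weights, and for sharp cut-offs at a large enough multiple of $\eps$.
The convergence also holds for local minimizers of $\sigma$, provided that their stress is $O(\eps^6)$.
Outside the convex case of Remark~\ref{rem:convex}, we have not shown that an iterative method finds such configurations, nor have we analyzed the cost of the search for localized states.

Several questions remain.
The proofs use compactness and give no rate of convergence.
For fixed finite $n$, we have identified $\lim\eps^{-6}\min\sigma$ only in the situation of Proposition~\ref{prop:first}; in general there may be too few normal directions for the optimal strain and spirals.
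It would also be interesting to know whether the minimizers of $\Bend$ are smooth and span a finite-dimensional space.
If so, the stress would single out a distinguished family of smooth isometric immersions of every closed Riemannian manifold.

\end{document}
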